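\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Conj}[equation]{Conjecture}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}

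\title{Unitary Friedberg--Jacquet Periods and Symplectic Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{\bf Introduction}

The period over $\GL_n\times\GL_n$ of a cuspidal representation $\sigma$ of $\GL_{2n}$ is well understood. By \cite{JS2,BF,FJ}, it is nonzero exactly when $L(s,\sigma,\wedge^2)$ has a pole at $s=1$ and $L(1/2,\sigma)\neq0$. It is also an Euler product, in accordance with local uniqueness \cite{JR}. This paper asks what remains of these facts for unitary groups.

Let $E/F$ be a quadratic extension of number fields, with conjugation $c$ and norm one torus $E_1$. Let $V$ be a Hermitian space of dimension $2n$, and $V_0$ a nondegenerate subspace of dimension $n$. For automorphic characters $\mu_1,\mu_2$ of $E_1$, the unitary Friedberg--Jacquet (FJ) period of a cusp form $\varphi$ on $\U(V)$ is
\[ \int_{[\U(V_0)\times\U(V_0^\perp)]}\varphi(h_1h_2)\,\overline{\mu_1(\det h_1)\mu_2(\det h_2)}\,dh_1\,dh_2 . \]
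Write $\widetilde\mu_i(e)=\mu_i(e/e^c)$. Xiao and Zhang proposed the following criterion, which we quote in the form given by Chen and Gan \cite[Conj. 7.4]{CG}.

\begin{Conj}\label{C:XZ}
Let $\pi$ be a tempered cuspidal representation of $\U(V)$ with base change $\Pi$. The FJ period is nonzero on $\pi$ if and only if:
\begin{enumerate}
\item $L(1/2,\pi\times\widetilde\mu_2^{-1})\neq0$;
\item $\Pi$ is of symplectic type: $\Pi=\tau\boxplus(\boxplus_i\Pi_i)\boxplus\tau^\vee\widetilde\mu_1\widetilde\mu_2$, where each $\Pi_i$ is cuspidal and $L(s,\Pi_i,\wedge^2\otimes(\widetilde\mu_1\widetilde\mu_2)^{-1})$ has a pole at $s=1$;
\item every $\pi_v$ has a nonzero local FJ period.
\end{enumerate}
\end{Conj}

Chen and Gan proved that (1) is necessary. The necessity of (2) was obtained by them, and by Pollack--Wan--Zydor \cite{PWZ}, under hypotheses which include a discrete series component at a split place. The trace formula of Leslie--Xiao--Zhang \cite{LXZ1,LXZ2} relates the period to the central value when $E/F$ is unramified and there is a supercuspidal component, among other conditions. Their main theorems start from a representation of symplectic type. The necessity of (2) for cuspidal $\Pi$ is asserted in a remark after \cite[Conj. 1.1]{LXZ1}, but we know of no proof for general $n$. For $n=2$, the closely related Shalika period was characterized by Furusawa--Morimoto \cite{FM}.

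There are two obstacles. First, unramified places need not distinguish an orthogonal $\Pi$ from a symplectic one, so (2) is a global condition. Second, local uniqueness fails: at almost every inert place there are $2^n$ independent spherical functions with given Hecke eigenvalues \cite{HK}. Thus there is no formal reason for the period to factorize.

We prove the following three results. In the first two, $E/F$, $V$, $V_0$ and the characters are arbitrary, and $\pi$ is any cuspidal representation with generic parameter (\S\ref{SS:not}). It need not be tempered or globally generic, $\Pi$ need not be cuspidal, and no condition is imposed at any place.

\begin{Thm}\label{T:A}
If the FJ period is nonzero on $\pi$, then (1), (2) and (3) hold. In particular, the ``only if'' part of Conjecture \ref{C:XZ} is true.
\end{Thm}

\begin{Thm}\label{T:B}
The FJ period is a finite sum of terms indexed by the symplectic automorphic representations $\sigma$ of $\GL_{2n}$ over $F$ whose base change is a fixed twist of $\Pi$. At the inert places outside a finite set independent of $V_0$, the term indexed by $\sigma$ is the product of the spherical functions attached to the $\sigma_v$.
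\end{Thm}

\begin{Thm}\label{T:C}
The ``if'' part of Conjecture \ref{C:XZ} is false. There is a counterexample with $n=2$, $E/F=\Q(\sqrt{33})/\Q$ and trivial characters.
\end{Thm}

The precise form of Theorem \ref{T:B} is Theorem \ref{T:main}, and the other two theorems follow from it. It is the kind of factorization predicted by Sakellaridis--Venkatesh \cite[\S17]{SV}. Its model is the factorization of unitary periods on $\GL_m(E)$, discovered by Jacquet \cite{J} and proved in general by Feigon--Lapid--Offen \cite{FLO}, which is also our main input. We do not prove that a given term of the sum is nonzero. Theorem \ref{T:C} does not contradict \cite[Conj. 1.1]{LXZ1}, in which $V_0$ and $\pi$ may vary.

Here is the idea when $\Pi$ is cuspidal and the characters are trivial. Let $\eta$ be the quadratic character of $E/F$. One first shows that $\Pi$ is the base change of some $\rho$. The period may be viewed as a superposition of ``square roots'' $\sigma'=\otimes\sigma'_v$ of $\Pi$, which are locally symplectic but not known to be automorphic. Using Eisenstein series on larger unitary groups, we continue the corresponding superposition of
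\[ \frac{L(s,\rho\times\sigma')}{L(s+1,\rho\eta\times\sigma')}\cdot\frac{L(t,\rho\eta\times\sigma')}{L(t+1,\rho\times\sigma')} \]
to a neighbourhood of $(1,1)$, with at most simple poles along $s=1$ and $t=1$. On the diagonal this expression is $L(s,\Pi\times\Pi)/L(s+1,\Pi\times\Pi)$, whatever $\sigma'$ is. Hence the period can be recovered from the two residues. Each residue is carried by a residual representation, whose local components are small enough to force $\sigma'=\rho$ or $\sigma'=\rho\eta$.

Passing to a larger group is familiar from the residue method used in \cite{PWZ}, and from the work of Matringe--Offen--Yang \cite{MOY} on poles of intertwining periods. The use of pseudo-Eisenstein series to study periods goes back to \cite{JLR,LR}. The sections are as follows.

\begin{itemize}
\item \S\ref{S:prelim} sets up the symmetric space, descents and constant terms.
\item \S\ref{S:local} contains the unramified computations and the local rigidity statement, Proposition \ref{P:rigid}.
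\item \S\ref{S:growth} bounds periods on the larger groups in terms of $L^2$-norms.
\item \S\ref{S:FLO} recalls the results on unitary periods of $\GL_m(E)$.
\item \S\ref{S:dirichlet} continues the above series and determines its residues.
\item \S\ref{S:global} proves the three theorems.
\end{itemize}

\section{\bf Preliminaries}\label{S:prelim}

\subsection{\bf Representations and characters}\label{SS:not}
Let $\A$ be the adele ring of $F$, and put $G=\U(V)$ and $[G]=G(F)\backslash G(\A)$. Throughout, $\pi$ is an irreducible cuspidal representation of $G$ with \emph{generic parameter}. This means that it has a weak base change
\[ \Pi=\boxplus_{i\in\cA}\Pi_i, \]
where the $\Pi_i$ are distinct, unitary, cuspidal, and conjugate-symplectic in the sense that $L^S(s,\Pi_i,{\rm As}^-)$ has a pole at $s=1$. For tempered $\pi$, this is the form of the base change supplied by \cite{Mo,KMSW}.

After twisting $\pi$ by $\mu_2^{-1}\circ\det$, we may take $(\mu_1,\mu_2)=(\mu,1)$. Fix a unitary Hecke character $\xi$ of $E$ whose restriction to $E_1(\A)$ is $\mu^{-1}$, so that $\widetilde\mu=\xi^c/\xi$. Put
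\[ \nu=\xi|_{\A^\times},\qquad \Sigma_i=\Pi_i\otimes\xi,\qquad \Sigma=\Pi\otimes\xi . \]

Fix a lattice in $V$, an additive character, and a finite set $S_0$ of places containing those above $2$ and $\infty$. We require that outside $S_0$ the lattice is self-dual with stabilizer $K_v$, all the above data are unramified, and $\Pi_v$ is the base change of $\pi_v$. Places outside $S_0$ are called \emph{good}. At a good place, $\varpi$ is a uniformizer of $F_v$, $q$ is the order of its residue field, and $\Sat$ denotes the multiset of Satake parameters. We often identify an unramified character with its value at $\varpi$. The exponents of $\Pi_v$ lie in $(-1/2,1/2)$ by \cite{JS1}.

\subsection{\bf The symmetric space}
Let $X$ be the variety of self-adjoint idempotents $x$ of rank $n$ on $V$. Its points correspond to the subspaces $V_0=xV$, and the stabilizer of $x$ is $H_x=\U(V_0)\times\U(V_0^\perp)$. To keep track of $\mu$, we use pairs $(x,e)$, where $e$ generates $\wedge^n(xV)$. For $R=F_v$ or $\A$, let $\cC(X(R))$ be the space of smooth functions with $\omega(x,ae)=\xi(a)\omega(x,e)$. Let $\cS(X(R))$ be the space of those which transform by $\xi^{-1}$ and have compact support in $X(R)$. Integration over $X(R)$ gives a pairing $\langle\Phi,\omega\rangle$. At a good place, $\one$ denotes the basic element, supported on the integral points, which have volume $1$.

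For $\varphi\in\pi$, define $\cP\varphi\in\cC(X(\A))$ by
\[ \cP\varphi\big(g^{-1}\cdot(x,e)\big)=\int_{[H_x]}\varphi(hg)\,\mu(\det h|_{xV})^{-1}\,dh \]
for rational $(x,e)$, and by zero on the $G(\A)$-orbits without rational points. We use Tamagawa measures. This function is well defined by the Hasse principle, is bounded, and records the FJ periods for all $V_0$. If
\[ \Theta_\Phi(g)=\sum_{x\in X(F)}\Phi\big(g^{-1}\cdot(x,e)\big)\qquad(e\text{ rational}), \]
then $\int_{[G]}\Theta_\Phi\varphi=\langle\Phi,\cP\varphi\rangle$. We use the same notation for the $\GL_m(E)$-variety $\Her_m$ of nondegenerate Hermitian forms, without any character.

\subsection{\bf Descents}
Suppose that $\Sigma^c\cong\Sigma$. By Corollary \ref{C:inv} below, this holds whenever $\cP\neq0$. Then $c$ acts on $\cA$, and we let $I$ be the set of fixed points. A \emph{descent} of $\Sigma$ is an isobaric representation $\sigma$ of $\GL_{2n}(\A)$ with base change $\Sigma$. By \cite{AC}, it has one cuspidal summand for each $c$-orbit in $\cA$. For $i\in I$, this is one of two distinct representations $\rho_i$, $\rho_i\eta$. For a pair $\{i,i^c\}$, it is the automorphic induction of $\Sigma_i$. So there are $2^{|I|}$ descents. We call $\sigma$ \emph{symplectic} if $\sigma\cong\sigma^\vee\otimes\nu$ and its central character is $\nu^n$. The next lemma justifies the name.

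\begin{Lem}\label{L:symp}
If $\Sigma$ has a symplectic descent, then $\Pi$ is of symplectic type.
\end{Lem}

\begin{proof}
Since $\Pi_{i^c}\cong\Pi_i^\vee\widetilde\mu$, we need only treat $i\in I$. The summand $\rho_i^\vee\nu$ of $\sigma$ has base change $\Sigma_i$, so it equals $\rho_i$. As $\rho_i\not\cong\rho_i\eta$, the function $L^S(s,\rho_i\times\rho_i\eta\nu^{-1})$ is finite at $s=1$. Twisted symmetric and exterior square L-functions do not vanish at $s=1$ \cite{Sh}. Hence $L^S(s,\rho_i,{\rm Sym}^2\otimes\eta\nu^{-1})$ is finite there. In the identities
\begin{align*}
L^S(s,\Pi_i,{\rm As}^-)&=L^S(s,\rho_i,\wedge^2\otimes\nu^{-1})\,L^S(s,\rho_i,{\rm Sym}^2\otimes\eta\nu^{-1}),\\
L^S(s,\Pi_i,\wedge^2\otimes\widetilde\mu^{-1})&=L^S(s,\rho_i,\wedge^2\otimes\nu^{-1})\,L^S(s,\rho_i,\wedge^2\otimes\eta\nu^{-1}),
\end{align*}
the first line shows that the common factor has a pole at $s=1$. So does the second line.
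\end{proof}

\subsection{\bf Constant terms}\label{SS:const}
Let $V'=Y\oplus V\oplus Y^*$, where $Y=Y_1\oplus\dots\oplus Y_r$ is isotropic with an adapted basis $y_1,\dots,y_m$. Put $m_j=\dim Y_j$ and $N=n+m$. Define $G'$, $X'$, $K_v'$ for $V'$ as above. Let $P=MU$ be the corresponding parabolic, with $M=\prod_j\GL(Y_j)\times G$, and put $X_M=\prod_j\Her_{m_j}\times X$.

A point $x'\in X'$ gives a Hermitian form $b_{x'}=\langle x'\cdot,\cdot\rangle$ on $Y$. Let $X^\circ$ be the open set on which this form is nondegenerate on each $Y_1\oplus\dots\oplus Y_j$. For $(b,x)\in X_M$, let $\iota(b,x)$ be the point $x'$ such that $b_{x'}=\oplus_jb^{(j)}$, $x'|_V=x$, and $2x'-1$ exchanges $Y$ and $Y^*$. We attach to it the generator $x'y_1\wedge\dots\wedge x'y_m\wedge e$. By the Gram--Schmidt process, $(u,y)\mapsto u\cdot\iota(y)$ is an isomorphism $U\times X_M\to X^\circ$.

Put $N_j=N-m_1-\dots-m_j$ and
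\[ \delta(y)=\prod_j|\det b^{(j)}|^{2N_j+m_j},\qquad \epsilon(y)=\prod_j\eta(\det b^{(j)})^{N_j+1}. \]
Then $\delta(g^{-1}\cdot y)=\delta_P(g)\delta(y)$ for $g\in M$, and the invariant measure on $X^\circ$ is a constant multiple of $\delta(y)\,du\,dy$. Locally or globally, we set
\[ \Phi^P(y)=\epsilon(y)\,\delta(y)^{1/2}\int_U\Phi(u\cdot\iota(y))\,du . \]
If one local component of $\Phi\in\cS(X'(\A))$ is supported in $X^\circ$, unfolding gives
\begin{equation}\label{E:const}
\delta_P(g)^{-1/2}\,(\Theta_\Phi)_P(g)=\xi(\det g|_Y)\,\Theta_{\Phi^P}(g)\qquad(g\in M(\A)).
\end{equation}

\section{\bf Unramified Periods}\label{S:local}

In this section $v$ is a good place, and
\[ r(T)=\frac{1-q^{-1}T}{1-\eta(\varpi)T}. \]

\subsection{\bf Spherical transforms}
For a Hermitian matrix $b$, let $b_i$ be the ratio of its leading principal minors of sizes $i$ and $i-1$. On $\Her_m$ put
\[ \Delta_a(b)=\prod_{i=1}^m\big(\eta(\varpi)^{m-i}q^{(m+1)/2-i}a_i\big)^{\val b_i}. \]
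The average of $\Delta_a$ over the maximal compact subgroup is a constant times $\prod_{i<j}r(a_i/a_j)\cdot\omega_a$, where $\omega_a(1)=1$. The map $\Psi\mapsto\widehat\Psi(a)=\langle\Psi,\omega_a\rangle$ identifies the spherical test functions with the symmetric Laurent polynomials. This is classical for split $v$, and is due to Hironaka \cite{H} for inert $v$.

Now let $v$ be inert, and choose $\zeta$ with $\zeta^2=\xi(\varpi)=\nu(\varpi)$. The invariant function $\zeta^{\val\langle e,e\rangle}$ allows us to regard elements of $\cC$ and $\cS$ as functions on $X'(F_v)$. Take $y_1,\dots,y_N$ to be a basis of a maximal isotropic direct summand of the lattice, extending the basis of $Y$, and put
\[ \Delta_z(x)=\prod_{i=1}^N\big((-1)^{N-i}q^{N-i+1/2}z_i\big)^{\val(b_x)_i}. \]
Let $W$ be the Weyl group of type $C_N$. For $\bk=(k_1\geq\dots\geq k_N\geq0)$, let $x_\bk=\iota({\rm diag}(\varpi^{k_i}))$, formed with respect to the Siegel parabolic. The following is \cite[Theorems 1--4]{HK}, with $z_i$ standing for their $-q^{z_i}$.

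\begin{Thm}[Hironaka--Komori]\label{T:HK}
The $x_\bk$ represent the $K'_v$-orbits. The $K'_v$-average of $\Delta_z$ is a constant times $\prod_{i<j}r(z_i/z_j)r(z_iz_j)\cdot\omega_z$, where $\omega_z(x_0)=1$. Up to a nonzero constant depending only on $q$ and $N$,
\[ \omega_z(x_\bk)=\prod_i\big((-1)^{N-i}q^{-(N-i+1/2)}\big)^{k_i}\cdot Q_\bk(z),\qquad Q_\bk=\sum_{w\in W}w\big(z^\bk\,\mathsf c(z)\big), \]
\[ \mathsf c(z)=\prod_{i<j}\prod_\pm\frac{1+q^{-1}z_j^{\pm1}/z_i}{1-z_j^{\pm1}/z_i}\cdot\prod_i\frac{1-q^{-1}z_i^{-2}}{1-z_i^{-2}} . \]
The $Q_\bk$ form a basis of $\cH'_v=\C[z_1^{\pm1},\dots,z_N^{\pm1}]^W$, and $\Phi\mapsto\widehat\Phi(z)=\langle\Phi,\omega_z\rangle$ identifies the spherical test functions with $\cH'_v$. The function $\omega_z$ is a Hecke eigenfunction with Satake parameter $\{z_i^{\pm2}\}$.
\end{Thm}

We write $\cH_v$ for this algebra when $V'=V$. If $\Sat(\sigma_v)$ has the form $\{\zeta z_1^{\pm1},\dots,\zeta z_n^{\pm1}\}$, we say that $\sigma_v$ is symplectic. We then put $\Omega_{\sigma,v}=\omega_z\in\cC(X(F_v))$ and let ${\rm ev}_\sigma$ be evaluation at $z$. This applies to the components of a symplectic descent. For generic $x$ we have $xV=\langle xy_1,\dots,xy_n\rangle$, and so
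\begin{equation}\label{E:sign}
\omega_{-z}=\eta(\langle e,e\rangle)\,\omega_z .
\end{equation}
In particular, $\Omega_{\sigma,v}$ does not depend on the choice of $\zeta$.

\subsection{\bf Transforms of constant terms}
For inert $v$, put $\mathcal Z=\{\zeta z_j^{\pm1}\}_{j\leq n}$, the $z_j$ being variables, and $f(a)=1$. For $v=w\bar w$ split, put $\mathcal Z=\Sat(\Sigma_w)$ and
\[ f(a)=\frac{1-q^{-1}a^2/\nu}{(1-q^{-1/2}a/\xi_w)(1-q^{-1/2}a/\xi_{\bar w})}. \]
In both cases let
\[ \cT_v(a)=\prod_{s\in\mathcal Z}\frac{1-\eta(\varpi)q^{-1}a/s}{1-a/s}. \]
This is a power series in $a$, with coefficients in $\cH_v$ if $v$ is inert and in $\C$ if $v$ is split. For $a=(a_1,\dots,a_m)$, divided into blocks $a^{(j)}$ of sizes $m_j$, put
\[ \gamma_v^-(a)=\prod_{\substack{k<l\\ \text{in different blocks}}}r(a_k/a_l),\qquad \gamma_v^+(a)=\prod_{k<l}r(a_ka_l/\nu)\prod_kf(a_k). \]
The part of $\Phi^P$ on which the numbers $\val\det b^{(j)}$ take given values has compact support. So the next statement makes sense as an identity of formal series.

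\begin{Prop}\label{P:unram}
Let $\omega\in\cC(X(F_v))$ be a spherical Hecke eigenfunction with the eigenvalues of $\pi_v$. If $v$ is split, let $\Phi=\one$ and $h_a=1$. If $v$ is inert, let $\Phi$ be spherical and $h_a=\widehat\Phi(-a/\zeta,\,\cdot\,)\in\cH_v$. Then
\[ \big\langle\Phi^P,\ \otimes_j\omega_{a^{(j)}}\otimes\omega\big\rangle=\gamma_v^-(a)\gamma_v^+(a)\,\Big\langle h_a\prod_k\cT_v(a_k),\ \omega\Big\rangle , \]
where the scalar $1$ stands for $\one$. If $v$ is split and $\langle\one,\omega\rangle\neq0$, then $\Sigma_w\cong\Sigma_{\bar w}$.
\end{Prop}

\begin{proof}
It suffices to prove the identity up to a constant. Indeed, the part of $\one^P$ of degree zero is the basic element on $X_M$, which forces the constant to be $1$.

Let $v$ be inert. By the definitions, the pullback of $\Delta_{(-a/\zeta,z)}$ to $U\times X_M$ is $\epsilon\,\delta^{-1/2}\cdot\otimes_j\Delta_{a^{(j)}}\otimes\Delta_z$. Integrate against $\Phi$ in the range of convergence, and average over the maximal compact subgroups. The product of $r$-factors for $X'$, divided by those for $X$ and the $\Her_{m_j}$, is $\gamma_v^-\gamma_v^+\prod_k\cT_v(a_k)$. This proves the identity.

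Let $v$ be split, and suppose first that $m=1$. Let $\chi$ be the unramified character with $\chi(\varpi)=a$. The left side is the $K'_v$-average, at the base point, of the function $\delta^{-1/2}\chi(b)\omega(x)$ on $X^\circ$. Write $G'(F_v)=\GL(\Lambda\otimes F_v)$, with base point given by $\Lambda=\Lambda_0\oplus\Lambda_1$. We must average over primitive $y\in\Lambda$ and primitive $y^*\in\Lambda^\vee$ with $y^*(y)=0$.

Write $y=t_0u_0+t_1u_1$ with $u_i\in\Lambda_i$ primitive. The primitive pair $(t_0,t_1)$ has density proportional to $|t_0t_1|^n$. Choose a complement $\Lambda^+$ to $\langle u_0,u_1\rangle$ compatible with the decomposition. Then $y^*(u_0)=\alpha t_1$, $y^*(u_1)=-\alpha t_0$ and $y^*|_{\Lambda^+}=\alpha l$, where $(\alpha,\alpha l)$ is uniformly distributed among primitive vectors. Thus $l$ runs over $F_v^{2n}$ with density proportional to $|\alpha|^{2n+1}$, and $|\alpha|^{-1}$ is the index in $\Lambda^+$ of the sublattice $\Lambda_l$ on which $l$ is integral.

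We have $b=\alpha t_0t_1$ and $\delta=|b|^{2n+1}$. The lattice induced on $\ker y^*/F_vy$ is $\Lambda_l$. The generator attached by $\iota$ is $(t_0,\alpha t_1)$ times an integral one. So the average is a constant times
\[ \int|t_0t_1|^{-1/2}\frac{\chi}{\xi_w}(t_0)\frac{\chi}{\xi_{\bar w}}(t_1)\,dt_0\,dt_1\cdot\int_{F_v^{2n}}|\alpha|^{n+1/2}\frac{\chi}{\xi_{\bar w}}(\alpha)\,\omega(\Lambda_l)\,dl , \]
where $\omega(g\Lambda^+)$ means the value of $\omega$ at the translate of the base point by $g^{-1}$. The first integral, over primitive pairs, is a constant times $f(a)$. The second is a series of Hecke operators applied to $\omega$. By the Gindikin--Karpelevich formula for $\GL_1\times\GL_{2n}$, it equals $\langle\one,\omega\rangle\prod_{s\in\mathcal Z}r(as/\nu)$.

Exchanging $w$ and $\bar w$ replaces $\mathcal Z$ by $\Sat(\Sigma_{\bar w})=\{\nu/s\}$ and does not change the average. This gives the identity for $m=1$, and also the last assertion.

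The $K'_v$-average just considered, taken at a variable point, is a Hecke eigenfunction on $X'$ with multiset $\mathcal Z\cup\{a,\nu/a\}$. Iteration therefore gives the identity when all $m_j=1$. In general, constant terms are transitive, and passing from $\Delta_{a^{(j)}}$ to $\omega_{a^{(j)}}$ removes the factors $r(a_k/a_l)$ within each block.
\end{proof}

\begin{Cor}\label{C:inv}
If $\cP\neq0$, then $\Sigma^c\cong\Sigma$. Moreover, at almost all split places, every descent $\sigma$ satisfies $\sigma_v\cong\sigma_v^\vee\otimes\nu_v$ and has central character $\nu_v^n$.
\end{Cor}

\begin{proof}
The last assertion of the proposition applies at almost all split places, and $\Sigma_v^c\cong\Sigma_v$ at good inert places. Strong multiplicity one \cite{JS1} gives $\Sigma^c\cong\Sigma$. The centre of $G$ lies in $H_x$, so $\pi$ has central character $\mu^n$. This gives the last claim.
\end{proof}

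\subsection{\bf Rigidity}
Let $v$ be inert, and let $\sigma$ be any descent, with $\Sat(\sigma_v)=\{a_1,\dots,a_{2n}\}$. Take $N=3n+n'$, and let $u=(u_1,\dots,u_{n'})$ be auxiliary variables. We write $I^-(u)$ for any of the normalized induced representations
\[ \Ind\big(\chi'_1|\cdot|_E^{-1},\dots,\chi'_{2n}|\cdot|_E^{-1},\upsilon_1,\dots,\upsilon_{n'};\pi_v\big), \]
where the $\chi'_k$ are the characters of $\Pi_v$ in some order and $\upsilon_k(\varpi)=u_k^{\pm2}$.

Let $e_K$ denote the idempotent of a compact open subgroup $K$, and $\phi^\vee(g)=\phi(g^{-1})$. A family of test functions is \emph{null} if it has the form
\[ \Phi_u=e_{K'_v}\,\phi_u^\vee\,\Phi_1 , \]
where $\Phi_1\in\cS(X'(F_v))$, and $\phi_u\in C_c^\infty(G'(F_v))[u^{\pm1}]$ annihilates the spherical vector of every $I^-(u)$.

\begin{Prop}\label{P:rigid}
Fix $u$ with all $u_k$ outside a certain finite set. Let $\ell$ be a nonzero linear form on $\cH_v$ on which the Hecke algebra acts by the eigenvalues of $\pi_v$. Suppose that
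\[ \ell\big(\widehat{\Phi}_u(-a/(q\zeta),u,\,\cdot\,)\big)=0 \]
for every null family. Then $\sigma_v$ is symplectic and $\ell$ is a multiple of ${\rm ev}_\sigma$.
\end{Prop}

\begin{proof}
\emph{Exponents.} Embed $\pi_v$ in $\Ind(\chi_1,\dots,\chi_n)$. Let $J(u)$ be induced from the characters $\chi_j\circ\det$ of $\GL_3(E_v)$ and the $\upsilon_k$. It contains the spherical vector of
\[ \Ind\big(\chi_1|\cdot|_E^{-1},\chi_1,\chi_1|\cdot|_E,\ \dots,\ \chi_n|\cdot|_E^{-1},\chi_n,\chi_n|\cdot|_E,\ \upsilon_1,\dots,\upsilon_{n'}\big). \]
We pass from this principal series to one containing $I^-(u)$ by inverting the $\chi_j|\cdot|_E$, moving these and the $\chi_j|\cdot|_E^{-1}$ to the front, and moving the $\chi_j$ to the end in their given order. The intertwining operator, normalized to preserve the spherical vector, can have a pole only if an inverted short root has exponent $-1$ or an inverted character has exponent $-1/2$. The exponents of the $\chi_j$ lie in $(-1/2,1/2)$, so this does not happen for generic $u$. For such $u$, the spherical vector of $I^-(u)$ generates a subquotient of $J(u)$.

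Let $P_1$ be the stabilizer of the line through $y_1$, and $d={\rm diag}(\varpi,1,\dots,1,\varpi^{-1})$. By the geometric lemma, the eigenvalues of $d$ on the normalized Jacquet module of $J(u)$ along $P_1$ lie in
\[ \mathcal E=\{q^2\chi_j(\varpi)^{\pm1}\}\cup\{u_k^{\pm2}\}. \]

\emph{Null families.} Fix $\bk$. The orbit of $x_\bk$ under the opposite parabolic $\overline P_1$ is open. So there is a principal congruence subgroup $K_1$ with $K_1x_\bk\subset(\overline P_1\cap K'_v)x_\bk$. It follows that
\[ K'_v\,d^{-j}K_1x_\bk=K'_v\,x_{\bk+(2j,0,\dots,0)}\qquad(j\geq0). \]
Put $\mathsf U=q^{2N-1}e_{K_1}de_{K_1}$. By \cite[\S4]{C}, $\mathsf U^j=q^{j(2N-1)}e_{K_1}d^je_{K_1}$, and the eigenvalues of $\mathsf U$ on $J(u)^{K_1}$ lie in $\mathcal E\cup\{0\}$. Let $A(T)$ be a sufficiently high power of $T\prod_{y\in\mathcal E}(T-y)$. Then $\mathsf U^iA(\mathsf U)$ annihilates the spherical vector of $I^-(u)$ for generic $u$, and hence for all $u$.

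Let $\Phi_1$ be the characteristic function of $K_1x_\bk$. By Theorem \ref{T:HK}, the transform of $e_{K'_v}(\mathsf U^j)^\vee\Phi_1$ is $Q_{\bk+(2j,0,\dots,0)}$, up to a nonzero constant independent of $j$.

Let $\ell'$ be the composite of $\ell$ with the specialization $\cH'_v\to\cH_v$ at $(-a/(q\zeta),u)$. This specialization is surjective. Call a sequence \emph{admissible} if for large $k$ it is a linear combination of terms $k^iy^k$ with $y^2\in\mathcal E$. The hypothesis, applied with both parities of $k_1$, shows that $k\mapsto\ell'(Q_{(k,\bk')})$ is admissible for every $\bk'$.

\emph{A generating function.} Let $\mathsf c_1$ be the product of the factors of $\mathsf c$ involving $z_1$, and $W_1$ the stabilizer of $z_1$. Then
\[ Q_{(k,\bk')}=\sum_{w\in W/W_1}w\big(z_1^k\,\mathsf c_1\,Q_{\bk'}(z_2,\dots,z_N)\big). \]
Put $A_k=\sum_{w\in W/W_1}w(z_1^k\mathsf c_1)$. Any $h\in\cH'_v$ is a linear combination of the $z_1^iQ_{\bk'}$. So $k\mapsto\ell'(hA_k)$ is admissible. Now let
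\[ \mathcal F(T)=\prod_{i=1}^N\prod_\pm\frac{T+q^{-1}z_i^{\pm1}}{T-z_i^{\pm1}} . \]
For $k\geq1$, summing residues shows that the coefficient of $T^{-k}$ in the expansion of $(T^2-q^{-1})\mathcal F(T)$ at infinity is $(1+q^{-1})(A_{k+2}+q^{-1}A_k)$.

Let $B$ be the quotient of $\cH_v$ by the largest ideal killed by $\ell$. It is a nonzero finite-dimensional algebra. At each of its points, the $z_j^{\pm1}$ lie in the finite set
\[ \mathcal Y=\{T:T^2\in\Sat(\Pi_v)\}\subset\{q^{-1/2}<|T|<q^{1/2}\}. \]
Since $|q^2\chi_j(\varpi)^{\pm1}|>q$, admissibility shows that the image of $\mathcal F$ in $B\otimes\C(T)$ has no pole on $\mathcal Y$, provided $u_k^{\pm1}\notin\mathcal Y$. This image is the product of
\[ \mathcal G(T)=\prod_{k=1}^{2n}(T-\zeta/a_k)\Big/\prod_{j=1}^n(T-z_j)(T-z_j^{-1}) \]
and
\[ \prod_{j,\pm}(T+q^{-1}z_j^{\pm1})\cdot\prod_k\frac{T-a_k/(q^2\zeta)}{(T+q\zeta/a_k)(T+a_k/(q\zeta))}\cdot\prod_{k,\pm}\frac{T+q^{-1}u_k^{\pm1}}{T-u_k^{\pm1}} . \]
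By absolute values, the latter expression is a unit at every point of $\mathcal Y$, once the $u_k$ avoid a finite set. Hence $\mathcal G$ has no poles at all. As $\mathcal G(\infty)=1$, we get
\[ \prod_j(T-z_j)(T-z_j^{-1})=\prod_k(T-\zeta/a_k)\quad\text{in }B[T]. \]
The coefficients of the left side generate $\cH_v$. So $B=\C$, and $\{\zeta/a_k\}=\{z_j^{\pm1}\}=\{a_k/\zeta\}$ at its unique point.
\end{proof}

\section{\bf Growth of Theta Series}\label{S:growth}

Let $\mathfrak X$ be a cuspidal datum of $G'$ represented by $\tau_1\otimes\dots\otimes\tau_k\otimes\pi$, where each $\tau_j$ is one of the $\Pi_i$. Fix a height $\|\cdot\|$ on $[G']$, and let $\|\theta\|_\varepsilon$ be the $L^2$-norm of $g\mapsto\|g\|^\varepsilon\theta(g)$.

\begin{Prop}\label{P:temp}
For $\Phi\in\cS(X'(\A))$ and $0<\varepsilon<1$, there is a constant $C$ such that
\[ \Big|\int_{[G']}\Theta_\Phi\,\theta\Big|\leq C\|\theta\|_\varepsilon\leq C\|\theta\|_0^{1-\varepsilon}\|\theta\|_1^{\varepsilon} \]
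for all Schwartz functions $\theta$ on $[G']$ with cuspidal support $\mathfrak X$.
\end{Prop}

The terms which would violate this bound are removed by a lemma.

\begin{Lem}\label{L:unbal}
Let $k\neq l$. Consider a theta series on $\GL_{k+l}(E)$ attached to $\GL_k(E)\times\GL_l(E)$ and to a character which, on each factor, is $\widetilde\mu^{\pm1}\circ\det$ or $1$ times a power of $|\det|$. It is orthogonal to all pseudo-Eisenstein series built from the $\Pi_i$.
\end{Lem}

\begin{proof}
The pairing unfolds to a sum over the orbits of a parabolic subgroup on the involutions of trace $k-l$. As in \cite{JLR,LR}, cuspidality kills an orbit unless it has a representative which permutes the blocks of the Levi subgroup. Since the trace is nonzero, this representative preserves some block with signature $(k',l')$, $k'\neq l'$. The term then contains the integral of a form in some $\Pi_i$ over $\GL_{k'}\times\GL_{l'}$, against a character. If $k'+l'\geq2$, this vanishes by \cite[\S2]{FJ}, or by cuspidality when $k'l'=0$. If $k'+l'=1$, it vanishes because $\Pi_i|_{\A^\times}=\eta$, whereas $\widetilde\mu|_{\A^\times}=1$.
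\end{proof}

\begin{proof}[Proof of Proposition \ref{P:temp}]
The second inequality is H\"older's. Projection to a cuspidal datum is continuous on functions of uniform moderate growth and commutes with constant terms \cite[\S2.9]{BCZ}. So we may replace $\Theta_\Phi$ by its component $\Theta$ along $\mathfrak X$.

Let $Q=M_QU_Q$ be the standard parabolic stabilizing an isotropic flag $L_1\subset\dots\subset L_s$. Let $A_Q^+$ be a fixed translate of the positive chamber in the real split centre of $M_Q$. We claim that
\begin{equation}\label{E:growth}
|\Theta_Q(ag\kappa)|\ll\delta_Q(a)^{1/2}\|g\|^C
\end{equation}
for $a\in A_Q^+$, $g\in[M_Q]^1$, and $\kappa$ in a maximal compact subgroup.

For $x\in X'(F)$, let $J(x)=\{j:xL_j\subset L_j\}$. Say that $x$ is unbalanced at $j\in J(x)$ if $2\dim xL_j\neq\dim L_j$. Let $Q_J$ be the stabilizer of the subflag indexed by $J$. For $J\neq\varnothing$, the points which are unbalanced at every $j\in J$ form a finite union of closed geometric $Q_J$-orbits. The constant term along $Q_J$ of the sum over such an orbit is a theta series on the Levi subgroup. On at least one general linear factor it is of the kind considered in Lemma \ref{L:unbal}, so it has no component along $\mathfrak X$. By inclusion--exclusion, we may discard all $x$ which are unbalanced somewhere.

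Consider the remaining $x$ with $J(x)=J$. Suppose that $\Phi((uag\kappa)^{-1}\cdot x)\neq0$, with $u$ in a fixed compact subset of $U_Q(\A)$. The entries of $a^{-1}xa$ then have height $O(\|g\|^C)$. For $j\notin J$, the map $L_j\to V'/L_j$ induced by $x$ has a nonzero rational entry. Conjugation by $a^{-1}$ multiplies this entry by a root which is $\gg\alpha_j(a)$, where $\alpha_j$ is the $j$-th simple root. The product formula gives $\alpha_j(a)\ll\|g\|^C$. Up to a power of $\|g\|$, we may therefore assume that $a$ is central in the Levi subgroup of $Q_J$.

Now majorize by the sum of $|\Phi|$ over the balanced closed $Q_J$-orbits. Its constant term along $Q_J$ is a sum of integrals over $U_{Q_J}(\A)/(U_{Q_J}\cap H'_x)(\A)$. So it transforms under $a$ by the quotient of the two modulus characters. For a subspace $L_j$ of signature $(k,k)$, the exponents of these characters are $2k(2N-2k)$ and $2k(N-k)$. The quotient is thus $\delta_Q(a)^{1/2}$. The same argument applies to derivatives of $\Phi$, and \eqref{E:growth} follows by continuity of the projection.

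By the Dixmier--Malliavin theorem, we may replace $\theta$ by $R(\phi)\theta$ for a fixed $\phi\in C_c^\infty(G'(\A))$. The usual bound for the kernel of $R(\phi)$ gives
\[ |(R(\phi)\theta)_Q(ag\kappa)|\ll\delta_Q(a)^{1/2}\|a\|^{-\varepsilon}\|g\|^C\|\theta\|_\varepsilon, \]
and likewise for all derivatives, with the same $C$. Hence Arthur's truncation $\Lambda^{T,Q}R(\phi)\theta$, for a fixed $T$, satisfies this bound with $\|g\|^C$ replaced by any negative power. By the inversion formula \cite[Lemma 1.5]{A},
\[ \int_{[G']}\Theta\cdot R(\phi)\theta=\sum_Q\int_{M_Q(F)U_Q(\A)\backslash G'(\A)}\tau_Q(H_Q(\cdot)-T)\,\Theta_Q\cdot\Lambda^{T,Q}R(\phi)\theta . \]
The measure contributes $\delta_Q(a)^{-1}$. So each term is $\ll\|\theta\|_\varepsilon\int_{A_Q^+}\|a\|^{-\varepsilon}da\ll\|\theta\|_\varepsilon$.
\end{proof}

\section{\bf Unitary Periods on $\GL_m(E)$}\label{S:FLO}

From now on $\cP\neq0$. Let $B\subset\cA$ be stable under $c$, ordered so that conjugate indices are adjacent. Put $\mathfrak a_B=\{\lambda\in\C^B:\lambda_i=\lambda_{i^c}\}$. For a descent $\rho$ of $\boxplus_{i\in B}\Sigma_i$ and $\lambda\in\mathfrak a_B$, let $\rho_\lambda$ be obtained by twisting each cuspidal summand by the corresponding $|\det|^{\lambda_i}$.

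By a \emph{multiplier} we mean an entire function $\kappa(\lambda)$ which decreases rapidly in vertical strips. Let $f$ be a flat section of $\Ind(\otimes_{i\in B}\Sigma_i|\det|^{\lambda_i})$, spherical at the good places, and let $\theta_{\kappa f}$ be the pseudo-Eisenstein series attached to $\kappa f$.

\begin{Thm}[Jacquet, Lapid--Rogawski, Feigon--Lapid--Offen]\label{T:FLO}
Let $S\supset S_0$ be finite, and let $\Psi=\Psi_S\otimes\bigotimes_{v\notin S}\Psi_v$ be a test function on $\Her_m(\A)$ with the $\Psi_v$ spherical. For sufficiently dominant $\lambda^0$,
\[ \int_{[\GL_m(E)]}\Theta_\Psi\,\theta_{\kappa f}=\sum_\rho\int_{\lambda\in\mathfrak a_B,\ \re\lambda=\lambda^0}\kappa(\lambda)\,\beta_\rho(\lambda)\prod_{v\notin S}\widehat\Psi_v(\Sat(\rho_{\lambda,v}))\,d\lambda , \]
where $\rho$ runs over the descents. The functions $\beta_\rho$ depend only on $f$ and $\Psi_S$. They are bounded on the contour, meromorphic on $\mathfrak a_B$, and holomorphic along the line $\C\cdot(1,\dots,1)$. Given $\rho$ and a point of this line, one can choose $f$ and $\Psi_S$ so that $\beta_\rho$ does not vanish there.
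\end{Thm}

We indicate how this formulation is read off from the literature. By \cite{LR}, the left side is a sum of integrals of intertwining periods. Since the $\Sigma_i$ are distinct, only the involution $i\mapsto i^c$ contributes. Its intertwining period is an open period, built from the unitary periods of the $\Sigma_i$ with $i\in I$ and from the closed periods of the conjugate pairs.

Feigon--Lapid--Offen attach to each unitary generic local representation $\rho_v$ a nonzero equivariant map $\alpha^{\rho_v}$, from the Whittaker model of its base change to functions on $\Her_m(F_v)$. At good places it sends the spherical vector to a nonzero multiple of the spherical function with parameter $\Sat(\rho_v)$, up to a twist by $\eta$ which is uniform in $v$. The unitary period of $\Sigma_i$ is the sum of the Euler products of these maps for $\rho_i$ and $\rho_i\eta$ \cite[Thm. 10.2]{FLO}. The local closed periods and normalized open periods are the maps $\alpha$ of the automorphically induced and parabolically induced representations \cite[Thm. 12.4]{FLO}. By the functional equation, $\beta_\rho(\lambda)$ is therefore, up to a nowhere vanishing factor,
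\[ \prod_{o<o'}\frac{L^S(1-\lambda_o+\lambda_{o'},\rho_o^\vee\times\rho_{o'}\eta)}{L^S(1+\lambda_o-\lambda_{o'},\rho_o\times\rho_{o'}^\vee)}\cdot\prod_{v\in S}\big\langle\Psi_v,\ \alpha^{\rho_{\lambda,v}}(W(f_v,\lambda))\big\rangle . \]
Here $o,o'$ run over the $c$-orbits in $B$, and $W$ is the Jacquet integral. The last two assertions follow from this expression.

We allow \emph{families} of test functions, by which we mean finite sums $\sum_je^{\langle H_j,\lambda\rangle}\Psi_j$ with real $H_j$. The exponentials are absorbed into $\kappa$, so all statements extend to families by linearity. Call $S$ \emph{separating} if any two distinct descents of $\Sigma$ differ at some good place in $S$. By strong multiplicity one, there are separating sets which avoid any given finite set of good places.

\begin{Cor}\label{C:sep}
Let $S$ be separating. Given $\rho$ and a point of $\C\cdot(1,\dots,1)$, there are $f$ and a family $\Psi_S$ such that $\beta_\rho$ is nonzero at that point and $\beta_{\rho'}=0$ for all $\rho'\neq\rho$.
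\end{Cor}

\begin{proof}
Apply the theorem with $S_0$. For each $\rho'\neq\rho$, choose a good $v\in S$ and an elementary symmetric function $e_k$ which separates $\Sat(\rho_v)$ from $\Sat(\rho'_v)$. Then multiply $\widehat\Psi_v$ by $e_k-e_k(\Sat(\rho'_{\lambda,v}))$.
\end{proof}

\section{\bf A Multiple Dirichlet Series}\label{S:dirichlet}

\subsection{\bf Definition}
Fix a separating set $S$, a vector $\varphi\in\pi$ which is spherical outside $S$, and $\Phi_S^0\in\cS(X(F_S))$. Let $\cH=\otimes\cH_v$, taken over the inert $v\notin S$. Put
\[ \ell(h)=\langle\Phi_S^0\otimes h,\ \cP\varphi\rangle\qquad(h\in\cH), \]
with the basic element at the split places outside $S$. For a list $(\rho_j)$ of cuspidal summands of descents, define
\[ D(\lambda;h)=\ell\Big(h\prod_{v\notin S}\prod_j\prod_{a\in\Sat(\rho_{j,v})}\cT_v(aq^{-\lambda_j})\Big) \]
by expanding the product as a Dirichlet series.

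This series converges absolutely when all $\re\lambda_j$ are large. Indeed, apply Proposition \ref{P:unram} with $\Phi=\one$ and blocks of size one. It shows that a coefficient of degree $k$ in $\prod_l\cT_v(a_l)$ is the transform of a function of $L^1$-norm at most $q^{Ck}$, with $C$ independent of $v$. Since $\cP\varphi$ is bounded, the coefficients of $D$ grow polynomially.

At an inert place, $\cT_v(a)\cT_v(-a)$ involves only symmetric functions of the $z_j^{\pm2}$, and these act on $\ell$ by Hecke eigenvalues. Consequently, a pair $\rho_i,\rho_i\eta$ in the list with a common variable $s$ contributes to $D$ the scalar factor
\begin{equation}\label{E:diag}
\mathcal L_i(s)=\frac{L^S(s,\Sigma_i\times\Sigma^\vee)}{L^S(s+1,\Sigma_i\times\Sigma^\vee)} .
\end{equation}
So does the automorphic induction of $\Sigma_i$, for $i\notin I$. The function $\mathcal L_i$ has a simple pole at $s=1$.

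\subsection{\bf Unfolding}\label{SS:unfold}
Take subsets $B_1,\dots,B_r$ of $\cA$ as in \S\ref{S:FLO}, and a descent for each. Let $P$ be the corresponding parabolic, $\mathfrak a=\prod_j\mathfrak a_{B_j}$, and $\mathfrak c$ the open positive chamber in the real part of $\mathfrak a$. Choose $f=\otimes f_j$ and $\Psi_S=\otimes\Psi_{j,S}$ by Corollary \ref{C:sep}. Choose $\Phi_S$ supported in $X^\circ$ with $\Phi_S^P=\Psi_S\otimes\Phi_S^0$. Outside $S$, take families $\Phi_v$ as in Proposition \ref{P:unram}, almost all equal to $\one$. For a multiplier $\kappa$, put
\[ \mathcal I(\kappa)=\int_{[M]}\delta_P^{-1/2}(\Theta_\Phi)_P\cdot\big(\xi^{-1}\theta_{\kappa f}\otimes\varphi\big). \]
By \eqref{E:const}, Theorem \ref{T:FLO} and Proposition \ref{P:unram}, for $\lambda^0$ deep in $\mathfrak c$ we have
\begin{equation}\label{E:unfold}
\mathcal I(\kappa)=\int_{\lambda\in\mathfrak a,\ \re\lambda=\lambda^0}\kappa(\lambda)Z(\lambda)\,d\lambda,\qquad Z=\beta\,\gamma^-\gamma^+\,D(\lambda;h_\lambda).
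\end{equation}
Here $\beta$ is the product of the functions $\beta_\rho$ for the blocks. The functions $\gamma^\pm$ and $h_\lambda$ are the products over $v\notin S$ of $\gamma_v^\pm(a)$ and $h_a$, where $a$ lists the twisted Satake parameters of the descents. Any constant $h\in\cH$ occurs as $h_\lambda$ for a suitable family, because $\cH'_v$ generates $\cH_v$ over the Laurent polynomials in $a$.

The function $\gamma^-$ is a ratio of partial Rankin--Selberg L-functions in the differences $\lambda_j-\lambda_k$, so it is meromorphic. The product $\gamma^+$ converges absolutely to a nonvanishing function when all $\re\lambda_j>3/4$. This follows by Cauchy--Schwarz from the convergence of $\sum_{v,k}k^{-1}|{\rm tr}\,\Sat(\rho_{j,v})^k|^2q^{-ks}$ for $s>1$ \cite{JS1}.

There is a second expression for $\mathcal I$. By the Dixmier--Malliavin theorem, $\Phi$ is a finite sum of convolutions $\phi^\vee\Phi_1$. Moving $\phi$ to the other side, we see that $\mathcal I(\kappa)$ is a finite sum of terms
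\begin{equation}\label{E:second}
\int_{[G']}\Theta_{\Phi_1}\,\theta_{\kappa g}.
\end{equation}
Here $g(\lambda)$ is an entire family of smooth sections of $\Ind(\otimes\Pi_i|\det|^{\lambda_i}\otimes\pi)$, independent of $\kappa$ and bounded in vertical strips. If $\Phi_v$ is a null family, we can arrange that $g(\lambda)=\phi_u\cdot g^0(\lambda)$, where $g^0$ is spherical at $v$.

We apply Proposition \ref{P:temp} to \eqref{E:second} by means of the crude bound
\begin{equation}\label{E:crude}
\|\theta_{\kappa g}\|_1\ll\sup_{\|\re\lambda\|\leq C}(1+\|\lambda\|)^C|\kappa(\lambda)|
\end{equation}
and the inner product formula \cite[II.2.1]{MW2}
\begin{equation}\label{E:inner}
\|\theta_{\kappa g}\|_0^2=\int\sum_w\kappa(\lambda)\overline{\kappa(-w\bar\lambda)}\,\big(M(w,\lambda)g(\lambda),\,g(-w\bar\lambda)\big)\,d\lambda .
\end{equation}
In \eqref{E:inner} all coordinates vary independently, $\re\lambda$ is very dominant, and $w$ runs over the signed permutations preserving the inducing representation.

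Each $M(w,\lambda)$ is a product of rank one operators $M_\alpha(s)$. For each $\alpha$ there is a polynomial $p_\alpha$ with simple positive roots such that $p_\alpha M_\alpha$ is holomorphic on $\re s\geq0$, with polynomially bounded operator norm in vertical strips there \cite[IV.3.11]{MW2}. At a fixed finite level this is uniform in the archimedean $K$-type: the bound comes from the positivity of the Maass--Selberg relation, and the possible poles are those of a ratio of partial L-functions and of finitely many local operators. For the roots $\lambda_j\pm\lambda_k$ we take $p_\alpha(s)=s-1$, by \cite{MW1}. For the root $\lambda_j$ we write $p_j$, and we may assume that $p_j(1)=0$. Let $p(\lambda)$ be the product of these polynomials over all positive roots.

\subsection{\bf Analytic continuation}

\begin{Lem}\label{L:cont}
For every multiplier $\kappa$, the function $p\kappa Z$ is holomorphic on $\re\lambda\in\mathfrak c$. It decreases rapidly on the tubes over compact subsets of $\mathfrak c$.
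\end{Lem}

\begin{proof}
Put $\mathcal J(H)=\mathcal I(p\kappa e^{\langle H,\cdot\rangle})$. For this multiplier, the contour in \eqref{E:inner} can be moved to $\re\lambda=0$. So the $L^2$-norm is bounded independently of $H$. By \eqref{E:crude} and Proposition \ref{P:temp}, $\mathcal J(H)\ll e^{\varepsilon\|H\|}$ for every $\varepsilon>0$. By \eqref{E:unfold}, $\mathcal J(H)\ll e^{\langle H,\lambda^0\rangle}$ for every $\lambda^0$ deep in $\mathfrak c$.

Taking weighted geometric means gives $\mathcal J(H)\ll e^{\langle H,\lambda\rangle+\varepsilon\|H\|}$ for every $\lambda\in\mathfrak c$. Hence the Laplace transform of $\mathcal J$ converges locally uniformly over $\mathfrak c$. By Fourier inversion it is a constant times $p\kappa Z$. Rapid decrease follows on multiplying $\kappa$ by polynomials.
\end{proof}

\begin{Prop}\label{P:cont}
Suppose that each $\rho_j$ has cuspidal base change. Then $\prod_jp_j(\lambda_j)\cdot D(\lambda;h)$ is holomorphic where all $\re\lambda_j>3/4$.
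\end{Prop}

\begin{proof}
Take the $B_j$ to be singletons, $h_\lambda=h$, and $\kappa$ a Gaussian. Work first on the tube $\re\lambda_1>\dots>\re\lambda_r>3/4$. There $\gamma^+$ and the factors $\lambda_j+\lambda_k-1$ do not vanish, and $\beta$ can be chosen nonzero at any given point. By the lemma, our function is holomorphic away from the zeros and poles of $\gamma^-\prod_{j<k}(\lambda_j-\lambda_k-1)$. This divisor is invariant under translation by $\C\cdot(1,\dots,1)$, and $D$ is holomorphic when all $\re\lambda_j$ are large. By Hartogs' theorem, the function is holomorphic on the whole tube. By Bochner's tube theorem, it extends to the convex hull of the union of this tube and the region of convergence, which is the stated domain.
\end{proof}

\subsection{\bf Residues}
Let $\sigma$ be a descent of $\Sigma$, with summands $\rho_i$ for $i\in I$. Form $D$ for the list consisting of the $\rho_i$, with variables $s_i$, and the $\rho_i\eta$, with variables $t_i$. Put
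\[ \mathcal N_\sigma(s,t;h)=\prod_{i\in I}(s_i-1)(t_i-1)\cdot D(s,t;h). \]
By Proposition \ref{P:cont}, it is holomorphic near the point where all coordinates are $1$. Its restriction $\mathcal N_\sigma(1,t;h)$ is meromorphic for $\re t_i>3/4$.

\begin{Prop}\label{P:res}
If $\sigma$ is not symplectic, then $\mathcal N_\sigma(1,t;h)=0$. If $\sigma$ is symplectic, then $\mathcal N_\sigma(1,t;h)={\rm ev}_\sigma(h)\,\mathcal N_\sigma(1,t;1)$.
\end{Prop}

\begin{proof}
In \S\ref{SS:unfold}, take $B_1=\cA$ with descent $\sigma$ and variables $(s_i)_{i\in\cA}$. Follow it by the singletons $\{i\}$, $i\in I$, with descents $\rho_i\eta$ and variables $t_i$. Fix a generic real point $t^0$ with decreasing coordinates in $(3/4,1)$, and choose the data so that $\beta(1,t^0)\neq0$. Fix an inert place $v\notin S$. Let $u$ list the numbers $-aq^{-t_i}/\zeta$ with $a\in\Sat((\rho_i\eta)_v)$, and take $\Phi_v$ to be a null family. We claim that
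\begin{equation}\label{E:claim}
\mathcal N_\sigma(1,t^0;h_{(1,t^0)})=0 .
\end{equation}

Grant this. The components of $h_\lambda$ away from $v$ are arbitrary. So Proposition \ref{P:rigid} applies to $h_v\mapsto\mathcal N_\sigma(1,t^0;h_v\otimes h^v)$, for every $h^v$. By analytic continuation in $t$, either $\mathcal N_\sigma(1,t;\cdot)$ vanishes identically, or for every inert $v\notin S$ the component $\sigma_v$ is symplectic and $\cH_v$ acts on it through ${\rm ev}_\sigma$. In the latter case $\sigma$ is symplectic, by Corollary \ref{C:inv} and strong multiplicity one. This gives the proposition.

To prove \eqref{E:claim}, put $p^\flat=p/\prod_{i\in\cA}(s_i-1)$, so that $p^\flat(1,t^0)\neq0$. Let $A=|\cA|$ and
\[ \kappa_T=p^\flat\cdot\exp\Big(T\sum_{i\in\cA}s_i^2+\varepsilon T\sum_{i\in I}(t_i-t_i^0)^2\Big). \]
We estimate $\mathcal I(\kappa_T)$ in two ways as $T\to\infty$. Both use the following observation, for small $\delta>0$.

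\begin{itemize}
\item[($*$)] A vertical segment with $1<\re s\leq1+\delta^3$ and $|{\rm Im}\,s|\leq\delta$ can be deformed, inside the disc $|s-1|<2\delta$ and with fixed end points, into a path passing to the left of $1$ on which $\re(s^2)\leq1-\delta^2/2$.
\end{itemize}

\emph{Upper bound.} In \eqref{E:inner}, move the contour to $\re s_i=1+\delta^3$, $\re t_i=0$. If $w$ exchanges some $s_i$ with $\pm t_i$, its term is
\[ \ll\exp\big(T((2A-1)(1+\delta^3)^2+C\varepsilon)\big). \]
Since the $\Pi_i$ are distinct, every other $w$ only changes signs. For such $w$, put
\[ k_w(s,t)=p(\lambda)\big(M(w,\lambda)g(\lambda),\,g(-w\bar\lambda)\big). \]
For small $\delta$, this is holomorphic on the polydisc $|s_i-1|\leq2\delta$ and polynomially bounded for imaginary $t$. To see this, apply first the operators for the roots $s_i-s_j$. They do not depend on $t$, and are holomorphic near $0$ on smooth sections \cite{L}. All remaining roots have nonnegative real part.

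Moreover, $k_w(1,t)=0$. If $w$ does not change the sign of some $s_i$, this is due to the factor $s_i-1$ of $p$. If $w$ changes all these signs, then the value of $p(\lambda)M(w,\lambda)g^0(\lambda)$ at $s=1$ is spherical at $v$, in a representation whose component at $v$ is some $I^-(u)$. It is therefore annihilated by $\phi_u$.

Hence $k_w=\sum_i(s_i-1)k_{w,i}$ on the polydisc. The integrand is $k_w/\prod_i(s_i-1)$ times a polynomial and the Gaussians, so its $i$-th summand has no pole at $s_i=1$. On the part of the contour where all $|{\rm Im}\,s_j|\leq\delta$, apply ($*$) to $s_i$ in that summand. On the rest of the contour, the Gaussian already saves a factor $e^{-\delta^2T}$.

Fixing $\delta$ small, we obtain $\|\theta_{\kappa_Tg}\|_0^2\ll e^{T(2A-c+C\varepsilon)}$, with $c>0$ and $C$ independent of $\varepsilon$. Now fix $\varepsilon$ small. By \eqref{E:crude}, $\|\theta_{\kappa_Tg}\|_1$ grows at most exponentially in $T$. Proposition \ref{P:temp}, applied with a sufficiently small exponent, gives
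\[ \mathcal I(\kappa_T)\ll e^{T(A-c')}\qquad\text{for some }c'>0. \]

\emph{Asymptotics.} On $\mathfrak a$ there is one variable $s_o$ for each $c$-orbit $o$ in $\cA$. By Theorem \ref{T:FLO}, Proposition \ref{P:cont} and \eqref{E:diag}, near $(1,t^0)$ we have
\[ p^\flat Z=R(s,t)\Big/\prod_o(s_o-1), \]
where $R$ is holomorphic and $R(1,t^0)$ is a nonzero multiple of the left side of \eqref{E:claim}.

Choose a new $\delta$, small compared with $\varepsilon$ and with this neighbourhood. By Lemma \ref{L:cont}, we may move the contour in \eqref{E:unfold} to a point of $\mathfrak c$ with $1<\re s_o<1+\delta^3$ and $\re t=t^0$. The region where some imaginary part exceeds $\delta$ contributes exponentially less than $e^{AT}$. On the remaining region, write $R(s,t)=R(1,t)+\sum_o(s_o-1)R_o(s,t)$. By ($*$), the terms $R_o$ are also exponentially smaller than $e^{AT}$. For the first term, use ($*$) and the residue theorem in each $s_o$, and Laplace's method in $t$. This yields
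\[ \mathcal I(\kappa_T)=e^{AT}\,T^{-|I|/2}\big(c''R(1,t^0)+o(1)\big),\qquad c''\neq0 . \]
Comparison with the upper bound gives $R(1,t^0)=0$, which is \eqref{E:claim}.
\end{proof}

\section{\bf Global Periods}\label{S:global}

\subsection{\bf Factorization}
Let $\cV$ be the set of good inert places, and $\A^\cV$ the ring of adeles away from $\cV$.

\begin{Thm}\label{T:main}
Let $\pi$ be a cuspidal representation of $\U(V)$ with generic parameter, and let $\varphi\in\pi$ be fixed by $K_v$ for all $v\in\cV$. There are unique functions $c_\sigma(\varphi)\in\cC(X(\A^\cV))$ such that
\[ \cP\varphi=\sum_\sigma c_\sigma(\varphi)\otimes\bigotimes_{v\in\cV}\Omega_{\sigma,v}, \]
where $\sigma$ runs over the symplectic descents of $\Pi\otimes\xi$. In particular, all FJ periods of $\pi$ vanish if there is no such descent.
\end{Thm}

\begin{proof}
We may assume that $\cP\neq0$. Fix a test function away from $\cV$, and let $\ell$ be the resulting linear form on $\otimes_{v\in\cV}\cH_v$. The characters ${\rm ev}_\sigma$ are distinct, hence linearly independent. So it suffices to show that $\ell(h)=0$ whenever $h$ lies in all their kernels. Choose a separating set $S$ which avoids the finitely many places involved in $h$, and which is large enough for \S\ref{S:dirichlet} to apply.

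Take any descent $\sigma$, and write $\mathcal N=\mathcal N_\sigma$. By \eqref{E:diag},
\[ \mathcal N(s,s;h)=\ell(h)\prod_{i\in I}(s_i-1)^2\mathcal L_i(s_i). \]
Differentiate once in each $s_i$, and evaluate at $s=1$. We get
\[ \ell(h)\prod_{i\in I}\operatorname*{Res}_{s=1}\mathcal L_i(s)=\sum_{J\subset I}\Big(\prod_{i\in J}\frac{\partial}{\partial s_i}\prod_{i\notin J}\frac{\partial}{\partial t_i}\Big)\mathcal N(1,1;h). \]
The term indexed by $J$ depends only on the restriction of $\mathcal N$ to the subspace where $t_i=1$ for $i\in J$ and $s_i=1$ for $i\notin J$. After renaming the variables, this restriction is $\mathcal N_{\sigma_J}(1,\cdot\,;h)$, where $\sigma_J$ is obtained from $\sigma$ by twisting the summands indexed by $J$ by $\eta$. It vanishes by Proposition \ref{P:res}. Hence $\ell(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The vectors $\varphi$ in Theorem \ref{T:main} generate $\pi$. So a nonzero period forces the existence of a symplectic descent, and Lemma \ref{L:symp} gives (2). By \cite[Prop. 7.5]{CG}, a nonzero period implies (1) as soon as $\pi$ is generic at one finite place. This holds at every good split place. Condition (3) is immediate.
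\end{proof}

\subsection{\bf Dependence on $V_0$}
For $v\in\cV$, call $V_0$ \emph{odd} at $v$ if its determinant has odd valuation, and \emph{even} otherwise. These are the two $G(F_v)$-orbits in $X(F_v)$. The function $\omega_z$ is nonzero on the even orbit. By \eqref{E:sign}, it vanishes on the odd orbit if and only if $z$ and $-z$ are conjugate under $W$. For $\Omega_{\sigma,v}$, this says that $\sigma_v\cong\sigma_v\eta_v$.

\begin{Cor}\label{C:obs}
\begin{enumerate}
\item Suppose that for every symplectic descent $\sigma$ there is a place $v\in\cV$ at which $V_0$ is odd and $\sigma_v\cong\sigma_v\eta_v$. Then the FJ period for $V_0$ vanishes on $\pi$.
\item Suppose that $\Pi$ is cuspidal and that the period for $V_0$ is nonzero. Let $\sigma$ be a descent. On the orbits with rational points, $\cP\varphi$ is a single product $c(\varphi)\otimes\bigotimes_{v\in\cV}\Omega_{\sigma,v}$. If $V_0'$ is isomorphic to $V_0$ at all places outside $\cV$, then the period for $V_0'$ is nonzero if and only if $\sigma_v\not\cong\sigma_v\eta_v$ at every $v\in\cV$ where $V_0'$ is odd.
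\end{enumerate}
\end{Cor}

\begin{proof}
In (1), every term of Theorem \ref{T:main} vanishes on the orbit of $V_0$. In (2), the descents are $\sigma$ and $\sigma\eta$, and both are symplectic. By \eqref{E:sign}, their products of spherical functions differ by $\prod_{v\in\cV}\eta_v(\langle e,e\rangle)$. On the orbits with rational points, this equals the corresponding product over $v\notin\cV$, so the two terms combine. The last assertion follows.
\end{proof}

\subsection{\bf A counterexample}
The obstruction in Corollary \ref{C:obs} depends on $\sigma_v$, which is not determined by $\pi_v$. It is therefore invisible to condition (3) of Conjecture \ref{C:XZ}.

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $E=\Q(\sqrt{33})$, in which $2$ and $\infty$ split, and take $\mu=\xi=1$. Let $C_k$ be the elliptic curve $y^2=x^3-k^2x$. Let $\rho_1,\rho_2$ be the cuspidal representations attached to $C_1,C_2$. They are unramified at odd primes, and differ by the quadratic character of $\Q(\sqrt2)$. The only nontrivial self-twist of $\rho_1$ is by the character of $\Q(\sqrt{-1})$. So the base changes $\Pi_1,\Pi_2$ are cuspidal and distinct. They are tempered, symplectic and conjugate-symplectic. Put $\Pi=\Pi_1\boxplus\Pi_2$, so that (2) holds.

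Up to a nonzero factor, $L(1/2,\Pi)$ is the product of the $L(C_k,1)$ for $k=1,2,33,66$. By Tunnell's theorem \cite{T}, $L(C_k,1)\neq0$ if and only if $\sum(-1)^z\neq0$. The sum is over the integer solutions of $2x^2+y^2+8z^2=k$ for odd $k$, and of $4x^2+y^2+8z^2=k/2$ for even $k$. The four sums are $2$, $2$, $8$ and $-8$. So (1) holds.

Let $V$ be split of dimension $4$. By \cite{GRS,KK}, $\U(V)$ has a globally generic cuspidal representation $\pi$ whose base change is $\Pi$ at every place. It is tempered. We examine its local periods.

At a split place, $\pi_v$ is induced from $\rho_{1,v}\otimes\rho_{2,v}$. Each $\rho_{i,v}$ has a nonzero functional invariant under the diagonal torus. Integration over the balanced closed orbit then gives a nonzero $(\GL_2\times\GL_2)$-invariant functional.

At a nonsplit prime $p$, $\pi_p$ is a constituent of a unitary principal series induced from unramified characters. By \cite{K}, this principal series is irreducible unless $p$ is inert and supersingular. In that case it has two inequivalent constituents, which are exchanged by a similitude. So the principal series $\widetilde I$ of the similitude group which extend it are irreducible. The similitude group acts on $X$. The leading term in the meromorphic continuation of $\prod_i|(b_x)_i|^{s_i}$ gives a nonzero, hence injective, map from such an $\widetilde I$ to $\cC(X(\Q_p))$. Thus $\pi_p$ has a local period for at least one $V_{0,p}$.

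If $p\in\cV$, each $\omega_z$ with the Satake parameter of $\pi_p$ is also a Hecke eigenfunction for the similitude group. The representation it generates has a single spherical line, and all its irreducible subquotients are isomorphic to one $\widetilde I$. It is therefore irreducible, and $\omega_z$ generates $\pi_p$ under $\U(V_p)$. So $\pi_p$ has a local period for even $V_{0,p}$. Suppose in addition that $p\equiv1\bmod4$, and let $\Sat(\rho_{1,p})=\{\alpha^{\pm1}\}$. Then $\alpha+\alpha^{-1}\neq0$, so $z=(\alpha,\alpha)$ is not conjugate to $-z$. Hence $\pi_p$ has a local period for odd $V_{0,p}$ as well.

Choose distinct primes $p_1,p_2,p_3\in\cV$ with $p_1\equiv p_3\equiv1$ and $p_2\equiv5$ modulo $8$. There is a Hermitian plane $V_0$ which carries a local period at each place of $S_0$, is odd at $p_1$ and $p_2$, and is even at every other place of $\cV$ except possibly $p_3$. Its type at $p_3$ is dictated by the product formula. It embeds in $V\cong V_0\oplus(-V_0)$, and (3) holds for it.

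The descents of $\Pi$ are $\sigma=\rho_1\eta^a\boxplus\rho_2\eta^b$ with $a,b\in\{0,1\}$. At $p_1$ we have $\rho_{2}\cong\rho_{1}$, so $\sigma_{p_1}$ is invariant under $\eta$ when $a\neq b$. At $p_2$ we have $\rho_2\cong\rho_1\eta$, so $\sigma_{p_2}$ is invariant under $\eta$ when $a=b$. By Corollary \ref{C:obs}(1), the period for $V_0$ vanishes on $\pi$.
\end{proof}

A corrected form of Conjecture \ref{C:XZ} must therefore ask for local periods attached to the components of one global descent $\sigma$. Theorem \ref{T:main} identifies these at the good inert places. We have not constructed them at the remaining places, nor determined when the coefficients $c_\sigma$ are nonzero.

\end{document}
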